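\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\xs}{\mathsf{x}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Superposition with locally integrable coefficients]{A superposition principle for the inhomogeneous continuity equation with locally integrable coefficients}
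\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every positive measure solution of $\partial_t\rho+\Div(v\rho)=g\rho$, on any open subset of space-time, is a superposition of curves $t\mapsto h(t)\delta_{\gamma(t)}$ with $\dot\gamma=v(t,\gamma)$ and $\dot h=g(t,\gamma)h$. The only assumption is $v,g\in L^1_{\loc}(\rho)$, which is needed to state the equation. Earlier results for Borel coefficients require a bounded $g$ or finite quadratic energy. For solutions of finite mass we give a sharp growth condition on $v$ under which the curves are narrowly continuous, and we also treat separable Banach spaces. The principle extends to fluxes and sources that are arbitrary Radon measures, and to Fokker--Planck equations with a locally integrable potential of either sign. As an application, uniqueness of trajectories implies uniqueness among the solutions for which $g^+$ is exponentially integrable.
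\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to decompose along characteristics all positive measure solutions of
\begin{equation}\label{eq:ce}
\partial_t\rho+\Div(v\rho)=g\rho\quad\text{in }U,
\end{equation}
where $U\subset\R\times\R^d$ is open and $v\colon U\to\R^d$, $g\colon U\to\R$ are Borel. The equation makes sense in distributions precisely when $\rho$ is locally finite and $v,g\in L^1_{\loc}(\rho)$, and we assume nothing else. The building blocks are moving point masses $t\mapsto h(t)\delta_{\gamma(t)}$ whose position and weight obey
\begin{equation}\label{eq:ode}
\dot\gamma(t)=v(t,\gamma(t)),\qquad \dot h(t)=g(t,\gamma(t))\,h(t).
\end{equation}

For $g=0$ such a decomposition is Ambrosio's superposition principle \cite{A,AC}, which Ambrosio, Colombo and Figalli extended to locally integrable fluxes \cite[Theorem 5.1]{ACF}. It is closely related to Smirnov's decomposition of vector measures \cite{S}. Smirnov's theorem allows a source, but accounts for it by starting and stopping curves of constant weight, so it does not give the second equation in \eqref{eq:ode}.

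For $g\ne0$, Maniglia \cite{M} obtained a representation when $g$ is bounded. Bredies, Carioni and Fanzon \cite[Theorem 1.1]{BCF} proved the superposition principle on the closure of a bounded domain, assuming finite Hellinger--Kantorovich energy:
\begin{equation}\label{eq:HK}
\int_0^1\!\!\int\big(|v|^2+|g|^2\big)\,d\rho_t\,dt<\infty .
\end{equation}
They raised the problems of treating unbounded domains and of replacing \eqref{eq:HK} by an $L^p$ bound, $1\le p\le\infty$. Almi and Sodini \cite[Theorem 1.1]{AS} recently settled the first problem on $\R^d$, still under \eqref{eq:HK}, and suggested an extension to separable Banach spaces. Both proofs draw their compactness from \eqref{eq:HK}. For the pair $(v,g)$ of least energy, a representation also follows from the work of Liero, Mielke and Savar\'e \cite[Section 8]{LMS}.

The results are stated in the rest of this introduction. Section \ref{sec:prel} fixes conventions, and Section \ref{sec:stat} studies an auxiliary stationary equation. Section \ref{sec:main} proves the superposition principle, Section \ref{sec:ext} its extensions to singular data and to diffusions, and Section \ref{sec:uniq} the uniqueness theorem.

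\subsection{Main result}
Let $\W_U$ be the set of pairs of continuous maps $\gamma\colon I\to\R^d$, $h\colon I\to(0,\infty)$, where $I$ is a nonempty open interval depending on the pair, such that the graph of $\gamma$ lies in $U$ and
\begin{equation}\label{eq:ends}
h(t)\,\f(t,\gamma(t))\to0\quad\text{at both ends of $I$, for every }\f\in C_c(U).
\end{equation}
Thus mass can appear or disappear only through $h=0$, through $\partial U$, or at infinity. We put $h=0$ outside $I$. A \emph{characteristic} is an element of $\W_U$ that is locally absolutely continuous in $I$ and solves \eqref{eq:ode} a.e.\ there.

\begin{theorem}\label{thm:main}
Let $U\subset\R\times\R^d$ be open, let $\rho\ge0$ be a Radon measure on $U$, and let $v,g\in L^1_{\loc}(\rho)$. Then $\rho$ solves \eqref{eq:ce} if and only if there is a finite positive measure $\sigma$ on $\W_U$, concentrated on characteristics, such that
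\begin{equation}\label{eq:rep}
\int_U\f\,d\rho=\int\!\!\int_I h(t)\,\f(t,\gamma(t))\,dt\,d\sigma(\gamma,h)\quad\text{for all Borel }\f\ge0 .
\end{equation}
Moreover, $\sigma$ can be chosen so that the measures
\begin{equation}\label{eq:rept}
\rho_t=\int h(t)\,\delta_{\gamma(t)}\,d\sigma(\gamma,h)
\end{equation}
form the continuous disintegration of $\rho$: the map $t\mapsto\int\f(t,x)\,d\rho_t(x)$ is continuous for every $\f\in C_c(U)$.
\end{theorem}

In \cite{BCF,AS} the curves are narrowly continuous on the whole time interval, so that no mass is exchanged with infinity. For a closed subset $\Omega$ of a separable Banach space, let $\Sc_\Omega$ be the set of curves $[0,1]\ni t\mapsto h(t)\delta_{\gamma(t)}$ with $h\ge0$ continuous and $\gamma\colon\{h>0\}\to\Omega$ continuous.

\begin{theorem}\label{thm:finite}
Let $\Omega$ be a closed subset of a separable Banach space $X$. Let $(\rho_t)_{t\in[0,1]}$ be a narrowly continuous curve of finite positive measures on $\Omega$ that solves \eqref{eq:ce} in $(0,1)\times X$ and satisfies
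\begin{equation}\label{eq:growth}
\int_0^1\!\!\int_\Omega\Big(\frac{|v(t,x)|}{\omega(|x|)}+|g(t,x)|\Big)\,d\rho_t(x)\,dt<\infty
\end{equation}
for a continuous $\omega\colon[0,\infty)\to(0,\infty)$. Suppose that either
\[
\text{\rm(a)}\ \ X=\R^d\ \text{ and }\int_0^\infty\frac{dr}{\omega(r)}=\infty,\qquad\text{or}\qquad\text{\rm(b)}\ \ \omega\equiv1 .
\]
Then \eqref{eq:rept} holds for every $t\in[0,1]$ with a finite positive measure $\sigma$ on $\Sc_\Omega$. For $\sigma$-a.e.\ curve, $h$ is absolutely continuous, $\int_0^1h\,dt=1$, and $\{h>0\}$ is an interval in which $\gamma$ is locally absolutely continuous and \eqref{eq:ode} holds a.e.

For every $\omega$ with $\int_0^\infty dr/\omega<\infty$ the conclusion can fail, even with $\Omega=X=\R$ and $g=0$.
\end{theorem}

Theorem \ref{thm:finite} covers every $L^p$ bound, $1\le p\le\infty$, on every closed set. The case $p=2$ contains the representations of \cite{BCF,AS}; see Remark \ref{rem:Lp}.

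The proof does not seek compactness for the curves $(\gamma,h)$. We regard $\rho$ as a stationary solution in an artificial time $s$, chosen so that all coefficients are bounded and $\partial U$ is never reached. In this time the weights neither vanish nor blow up. We construct a measure on paths indexed by $s\in\R$ which is quasi-invariant under shifts, with the weight as its Radon--Nikodym cocycle. Physical time increases along the paths, so the shift can be factored out, and the quotient is $\sigma$.

Several ingredients are borrowed. Artificial times are used in \cite{S,ARS} for vector measures and in \cite{KuS} for martingale problems. Stationary path measures without weights go back to \cite{E,S}. The smoothing and the identification of the limit follow \cite{A,F,T}, and the use of $\R^\N$ follows \cite{AT}. Factoring out the shift is a form of Hopf's decomposition in ergodic theory \cite{Aa}.

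\subsection{Singular fluxes and sources}
If the artificial time is kept, the flux and the source need not be absolutely continuous with respect to $\rho$. The closest earlier result is due to Almi, Rossi and Savar\'e \cite{ARS}, who treat singular fluxes without a source.

\begin{theorem}\label{thm:sing}
Let $\rho\ge0$, $m$, $\mu$ be Radon measures on $U$ with $\partial_t\rho+\Div m=\mu$. One can write $(\rho,m,\mu)=(\tau,w,c)\,\nu$, with $\nu\ge0$ Radon and $\tau\ge0$, $w$, $c$ bounded and Borel, so that the following holds. There are a Borel map $\vartheta\colon U\to[0,1]$ and a finite positive measure $\eta$ on locally Lipschitz solutions $(y,H)\colon\R\to U\times(0,\infty)$ of
\begin{equation}\label{eq:sode}
y'=(\tau,w)(y),\qquad H'=c(y)\,H,
\end{equation}
such that
\begin{equation}\label{eq:srep}
(1-\vartheta)\,\nu=\int y_\#(H\,ds)\,d\eta(y,H),\qquad\vartheta\rho=0,\qquad\Div(\vartheta m)=\vartheta\mu .
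\end{equation}
For $\eta$-a.e.\ curve the time component of $y$ is nonconstant, and $(\tau,w,c)\,y_\#(H\,ds)$ is itself a solution. If $m\ll\rho$, then $\vartheta=0$ $\nu$-a.e., whatever $\mu$ is.
\end{theorem}

Multiplying the first identity by $(\tau,w,c)$ decomposes $(\rho,m,\mu)$ up to the remainder $(0,\vartheta m,\vartheta\mu)$. Multiplying it by $|w|$ and $|c|$ shows that no cancellation occurs. The remainder does not affect $\rho$, and the case $\rho=0$ shows that it cannot be omitted.

\subsection{Equations with diffusion}
Let $a$ be a Borel field of symmetric positive semidefinite matrices, and put $L=\partial_t+v\cdot\nabla+a:\nabla^2$. For $g=0$, the representation of solutions of
\begin{equation}\label{eq:fp}
\int_U(L+g)\f\,d\rho=0\quad\text{for all }\f\in C_c^\infty(U)
\end{equation}
through martingale problems is due to Figalli \cite{F} and Trevisan \cite{T}; see \cite{BRS,KS} for weaker growth conditions and for domains. Bounded nonpositive potentials $g$ are treated in \cite{BKRRS}. Here too, local integrability suffices.

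\begin{theorem}\label{thm:diff}
Let $\rho\ge0$ be a Radon measure on $U$ and let $a,v,g\in L^1_{\loc}(\rho)$. Then \eqref{eq:fp} holds if and only if \eqref{eq:rep} holds for a finite positive measure $\sigma$ on $\W_U$ with the following properties. For $\sigma$-a.e.\ curve, $h$ is locally absolutely continuous in $I$ and $\dot h=g(t,\gamma)h$. For all $\f\in C_c^\infty(U)$, all $r<r'$ and every bounded measurable function $Z$ of $(\gamma(t))_{t\le r}$,
\begin{equation}\label{eq:mart}
\int Z\,\Big(\big[h(t)\f(t,\gamma(t))\big]_{t=r}^{t=r'}-\int_r^{r'}h(t)\,(L+g)\f(t,\gamma(t))\,dt\Big)\,d\sigma=0 .
\end{equation}
The last assertion of Theorem \ref{thm:main} remains valid.
\end{theorem}

Under $h(r)\sigma$ the point $\gamma(r)$ has law $\rho_r$, and $h(t)/h(r)=\exp\int_r^tg$ as long as the curve lives. Hence \eqref{eq:mart} is the martingale problem for $L$ in Feynman--Kac form. Like the measures of Kuznetsov \cite{Ku}, $\sigma$ describes paths with random times of birth and death.

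\subsection{Uniqueness of solutions}
Mass can be created from zero, so uniqueness of trajectories does not imply uniqueness for \eqref{eq:ce}. For this reason \cite[Theorem 1.2]{BCF} considers only solutions of least total mass. An integrability condition on $g^+$ removes the need for that selection.

\begin{theorem}\label{thm:uniq}
Let $B\subset\Omega$ be Borel. Suppose that, for each $T\le1$, absolutely continuous solutions of $\dot\gamma=v(t,\gamma)$ on $[0,T]$ with the same initial point in $B$ coincide. For each $\rho_0$ concentrated on $B$, at most one solution with this initial datum satisfies both the assumptions of Theorem \ref{thm:finite} and $\int_0^1\!\int e^{\e g}\,d\rho_t\,dt<\infty$ for some $\e>0$. This is false if $e^{\e g}$ is replaced by $\exp(|g|^q)$ with $0<q<1$.
\end{theorem}

\section{Preliminaries}\label{sec:prel}

Coefficients are Borel functions defined everywhere. Radon measures need only be finite on compact sets. We write $\nabla$ for derivatives in $x$ and $D$ for derivatives in $(t,x)$.

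\subsection{Continuity equation}
All the finite-dimensional equations above are instances of
\begin{equation}\label{eq:weak}
\int_U(\partial_t\f+a:\nabla^2\f)\,d\rho+\int_U\nabla\f\cdot dm+\int_U\f\,d\mu=0\quad\text{for all }\f\in C_c^\infty(U).
\end{equation}
In particular \eqref{eq:ce} corresponds to $a=0$, $m=v\rho$, $\mu=g\rho$. For measures carried by a closed set $\Omega$, the equation in $(0,1)\times\R^d$ encodes the no-flux condition of \cite{BCF}. In a Banach space $X$ we test \eqref{eq:ce} with the functions $\psi(t,\ell_1(x),\dots,\ell_k(x))$, where $k\ge0$, $\ell_i\in X^*$ and $\psi\in C_c^\infty((0,1)\times\R^k)$.

\subsection{Weighted curves}
Where $h(t)=0$ we let $\gamma(t)$ be an extra isolated point. We give $\W_U$ and $\Sc_\Omega$ the $\sigma$-algebras generated by the evaluations $h(t)$ and $\gamma(t)$. Approximation by rational times shows that these are jointly measurable in $t$ and the curve. The set of solutions of \eqref{eq:ode} is measurable, because it suffices to check the integrated equations between rational times. On $\Sc_\Omega$ we obtain the Borel $\sigma$-algebra of the Polish space of continuous curves in the cone over $\Omega$, as in \cite{BCF,AS}.

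\section{Stationary solutions with bounded coefficients}\label{sec:stat}

Let $E=\R^\N$, with the product topology and coordinates $z=(z^1,z^2,\dots)$. Infinitely many coordinates are needed only for Theorem \ref{thm:finite}(b). We identify $\R^n$ with $\R^n\times\{0\}\subset E$ and denote the projection onto it by $\pi_n$. A \emph{test function} is a map $\psi\circ\pi_n$ with $n\ge1$ and $\psi\in C_c^\infty(\R^n)$. Fix bounded Borel functions $A^{ij},b^i,c$ on $E$ such that the matrices $(A^{ij})_{i,j\le n}$ are symmetric and positive semidefinite, and set
\[
\Lc\f=\sum_{i,j}A^{ij}\partial_{ij}\f+\sum_ib^i\partial_i\f,\qquad\beta(z)=e^{-|z^1|}.
\]
Let $\Y=C(\R;E)$, a Polish space under locally uniform convergence, and let $\F_s$ be generated by the $y_r$ with $r\le s$. Define
\[
(\theta_sy)_r=y_{s+r},\qquad W_s(y)=\exp\int_0^sc(y_r)\,dr,\qquad\text{so that}\quad W_{s+r}=W_s\cdot(W_r\circ\theta_s).
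\]
A finite measure on paths \emph{solves the martingale problem for $\Lc$ from time $s_0$} if $\f(y_s)-\int_{s_0}^s\Lc\f(y_r)\,dr$, $s\ge s_0$, is an $(\F_s)$-martingale for every test function $\f$. The classical facts we need about such measures are listed in Lemma \ref{lem:mp}.

\subsection{A quasi-invariant measure on paths}

\begin{proposition}\label{prop:Q}
Let $\lambda$ be a positive Borel measure on $E$ such that $\int\beta\,d\lambda<\infty$ and
\begin{equation}\label{eq:stat}
\int(\Lc+c)\f\,d\lambda=0\quad\text{for all test functions }\f.
\end{equation}
Then there is a positive Borel measure $Q$ on $\Y$ such that:
\begin{itemize}
\item[(Q1)] $y_0$ has law $\lambda$ under $Q$;
\item[(Q2)] $\int F(\theta_sy)\,W_s(y)\,dQ=\int F\,dQ$ for all $s\in\R$ and all Borel $F\ge0$;
\item[(Q3)] the finite measure $\hat Q=\beta(y_0)Q$ solves the martingale problem for $\Lc$ from time $0$.
\end{itemize}
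\end{proposition}

\begin{proof}
\emph{Step 1 -- Regularization.}
For $n\ge2$ consider the probability density on $\R^n$
\[
\kappa_n(\zeta)=C_n\exp\Big(-\sum_{i\le n}\sqrt{1+(n\zeta^i)^2}\Big).
\]
Each derivative of $\kappa_n$ is bounded by a multiple of $\kappa_n$, and $\kappa_n(z-\pi_nz')\le C_ne^{|z^1|}\beta(z')$. For $z\in\R^n$ and bounded Borel $f$ on $E$ put
\[
\lambda_n(z)=\int\kappa_n(z-\pi_nz')\,d\lambda(z'),\qquad f_n(z)=\frac1{\lambda_n(z)}\int f(z')\,\kappa_n(z-\pi_nz')\,d\lambda(z').
\]
We may assume $\lambda\neq0$. Then $\lambda_n$ is positive, grows at most exponentially, and has each derivative bounded by a multiple of $\lambda_n$. Also $|f_n|\le\sup|f|$, and $f_n$ is smooth with bounded derivatives. By a cut-off and dominated convergence, \eqref{eq:stat} holds for $\f=\kappa_n(z-\pi_n\,\cdot)$. This gives
\begin{equation}\label{eq:statn}
\sum_{i,j\le n}\partial_{ij}(A^{ij}_n\lambda_n)-\sum_{i\le n}\partial_i(b^i_n\lambda_n)+c_n\lambda_n=0\quad\text{in }\R^n.
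\end{equation}
Now replace $A_n$ by $A_n+\delta_n\mathrm{Id}$ and $c_n$ by $c_n-\delta_n\Delta\lambda_n/\lambda_n$, with $\delta_n>0$ so small that no coefficient changes by more than $1/n$. This preserves \eqref{eq:statn} and makes the operator $\Lc_n$ with coefficients $A_n,b_n$ uniformly elliptic. Let $W^n$ be the weight associated with $c_n$.

Let $\bar f$ be a bounded continuous function of finitely many coordinates. For every $z'\in E$,
\[
\int_{\R^n}|f(z')-\bar f(z)|\,\beta(z)\,\kappa_n(z-\pi_nz')\,dz\longrightarrow|f(z')-\bar f(z')|\,\beta(z').
\]
The left side is at most $C\beta(z')$ with $C$ independent of $n$, since $\sup_n\int e^{|\zeta^1|}\kappa_n\,d\zeta<\infty$. Integrating in $\lambda$, we obtain for each coefficient $f\in\{A^{ij},b^i,c\}$
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\int|f_n-\bar f|\,\beta\lambda_n\,dz\le\int|f-\bar f|\,\beta\,d\lambda .
\end{equation}
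In the same way $\int\bar f\beta\lambda_n\,dz\to\int\bar f\beta\,d\lambda$, so $\beta\lambda_n\,dz\to\beta\lambda$ narrowly on $E$.

\step{Step 2 -- The regularized path measures.}
Let $\mathbb E_z$ denote expectation for the diffusion generated by $\Lc_n$ and started at $z$. For $\f\in C_c^\infty(\R^n)$ put $u(s,z)=\mathbb E_z[W^n_s\f(y_s)]$. By Lemma \ref{lem:fk} we may differentiate under the integral and integrate by parts, and \eqref{eq:statn} gives
\[
\frac{d}{ds}\int u\,\lambda_n\,dz=\int\lambda_n\,(\Lc_n+c_n)u\,dz=0.
\]
Therefore
\begin{equation}\label{eq:inv}
\int\mathbb E_z[W^n_s\f(y_s)]\,\lambda_n(z)\,dz=\int\f\,\lambda_n\,dz\quad\text{for all }s\ge0 .
\end{equation}

For $S\ge0$ let $P_{n,S}$ be the measure on $C([-S,\infty);\R^n)$ obtained by starting the diffusion at time $-S$ with initial measure $\lambda_n\,dz$. By \eqref{eq:inv} and the Markov property, the measures
\begin{equation}\label{eq:proj}
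\exp\Big(\int_{-S}^0c_n(y_r)\,dr\Big)P_{n,S},\qquad S\ge0,
\end{equation}
are consistent under restriction of paths, and under each of them $y_0$ has law $\lambda_n\,dz$. They become finite when multiplied by $\beta(y_0)$. Kolmogorov's extension theorem thus gives a measure $Q_n$ on $\Y$ whose restrictions are \eqref{eq:proj}.

The measure $Q_n$ satisfies (Q1)--(Q3) for the regularized data. Property (Q1) was just noted. Property (Q3) holds because the density of $\hat Q_n=\beta(y_0)Q_n$ with respect to $P_{n,S}$ is $\F_0$-measurable. For (Q2), take $S>|s|$. The restriction of $W^n_sQ_n$ to $[-S,\infty)$ is $\exp(\int_{-S}^sc_n)P_{n,S}$. By time homogeneity, $\theta_s$ maps it to $\exp(\int_{-S-s}^0c_n)P_{n,S+s}$, which is a restriction of $Q_n$.

\step{Step 3 -- Compactness.}
Fix $S>0$. Constants may depend on $S$ but not on $n$. Put
\[
R_n=\beta(y_{-S})P_{n,S},\qquad\Xi=\sup_{|r|\le S}|y^1_r-y^1_{-S}|.
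\]
The initial laws $\beta\lambda_n\,dz$ of the $R_n$ converge, and each coefficient is bounded uniformly in $n$. By Lemma \ref{lem:mp}(ii) and Kolmogorov's criterion, the laws under $R_n$ of each coordinate are tight in $C([-S,S])$. The same lemma gives $\sup_n\int e^{3\Xi}dR_n<\infty$. On $[-S,S]$ we have $\hat Q_n\le Ce^{\Xi}R_n$. By Cauchy--Schwarz, $\hat Q_n(\Gamma)\le CR_n(\Gamma)^{1/2}$ for every event $\Gamma$ depending on that interval. Since $S$ is arbitrary, $(\hat Q_n)$ is bounded and tight on $\Y$. Let $\hat Q$ be the narrow limit of a subsequence, and set $Q=\beta(y_0)^{-1}\hat Q$. Then (Q1) holds.

For $|r|\le S$, the law of $y_r$ under $Q_n$ is at most $C\lambda_n\,dz$, by (Q1) and (Q2) for $Q_n$. Moreover
\[
\int\frac{\beta(y_0)^2}{\beta(y_r)}\,dQ_n\le C\int e^{3\Xi}\,dR_n\le C.
\]
Cauchy--Schwarz now gives the first of the following bounds, for bounded Borel $\psi\ge0$:
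\begin{equation}\label{eq:marg}
\int\psi(y_r)\,d\hat Q_n\le C\Big(\int\psi^2\beta\lambda_n\,dz\Big)^{1/2},\qquad\int\psi(y_r)\,d\hat Q\le C\Big(\int\psi^2\beta\,d\lambda\Big)^{1/2}.
\end{equation}
The second follows for continuous $\psi$ by passing to the limit. It extends to Borel $\psi$ by approximation in $L^2$ of the sum of $\beta\lambda$ and the law of $y_r$ under $\hat Q$.

\step{Step 4 -- Identification of the limit.}
Let $f$ be one of the coefficients. Choose $\bar f$ as in Step 1, with $|\bar f|\le\sup|f|$ and close to $f$ in $L^1(\beta\lambda)$. By \eqref{eq:approx} and \eqref{eq:marg}, both
\begin{equation}\label{eq:small}
\limsup_n\int\!\!\int_{-S}^S|f_n-\bar f|(y_r)\,dr\,d\hat Q_n\qquad\text{and}\qquad\int\!\!\int_{-S}^S|f-\bar f|(y_r)\,dr\,d\hat Q
\end{equation}
can be made arbitrarily small.

For $F_0\in C_b(\Y)$, property (Q2) for $Q_n$ with $F=F_0\,\beta(y_0)\beta(y_{-s})$ reads
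\[
\int F_0(\theta_sy)\,\beta(y_s)\,W^n_s\,d\hat Q_n=\int F_0(y)\,\beta(y_{-s})\,d\hat Q_n .
\]
If $c_n$ is replaced by $\bar c$, both integrands are bounded, continuous and independent of $n$. The errors made by replacing $c_n$ with $\bar c$, and $\bar c$ with $c$ in the limit, are controlled by \eqref{eq:small}. So the identity holds for $W_s$ and $\hat Q$. It is an equality of finite measures, hence extends to Borel $F_0\ge0$. This is (Q2).

Finally, let $0\le s<s'$, let $\f$ be a test function, and let $Z\in C_b(\Y)$ be $\F_s$-measurable. For large $n$,
\[
\int Z\Big(\f(y_{s'})-\f(y_s)-\int_s^{s'}\Lc_n\f(y_r)\,dr\Big)d\hat Q_n=0 .
\]
Only finitely many coefficients occur here. Replacing them in the same way and passing to the limit proves (Q3).
\end{proof}

By (Q2) the shifts preserve $Q$-null sets, and
\begin{equation}\label{eq:law}
\text{$y_s$ has law $\lambda$ under $W_sQ$, for every $s\in\R$.}
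\end{equation}
Combining the first fact with Lemma \ref{lem:mp}(i), we see that $Q$-a.e.\ path satisfies
\begin{equation}\label{eq:det}
y^i_{s'}-y^i_s=\int_s^{s'}b^i(y_r)\,dr\quad\text{for all real $s<s'$ and all $i$ with }A^{ii}\equiv0 .
\end{equation}

\subsection{Decomposition along a monotone coordinate}
The second coordinate will be the physical time.

\begin{proposition}\label{prop:dec}
In Proposition \ref{prop:Q}, suppose that $A^{22}\equiv0$ and $b^2\ge0$. Let
\[
\Dc=\Big\{y\in\Y:\int_\R b^2(y_s)\,ds>0\Big\}.
\]
There are a finite positive measure $\eta\ll Q$, concentrated on $\Dc$, and a Borel function $N\colon\Y\to(0,\infty)$ such that $H_s=W_s/N$ satisfies
\begin{equation}\label{eq:dec}
\int_{\Dc}G\,dQ=\int\!\!\int_\R G(\theta_sy)\,H_s(y)\,ds\,d\eta(y)\quad\text{for all Borel }G\ge0,
\end{equation}
and, for $\eta$-a.e.\ $y$,
\begin{equation}\label{eq:decay}
\sup_{s\in\R}H_s\beta(y_s)=1,\qquad\lim_{|s|\to\infty}H_s\beta(y_s)=0 .
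\end{equation}
\end{proposition}

\begin{proof}
Write $\ts(s)$ for the second coordinate of $y_s$, and $\tau=b^2$. The function
\[
K(y)=\int_\R\frac{\tau(y_s)}{1+\ts(s)^2}\,ds
\]
is shift invariant and positive exactly on $\Dc$. By \eqref{eq:det} its integrand is the derivative of $\arctan\ts(s)$, so $K\le\pi$ $Q$-a.e. Define
\[
F(y)=\frac{\tau(y_0)}{(1+\ts(0)^2)\,K(y)}\quad\text{if }0<K(y)<\infty,
\]
and $F=0$ otherwise. Then $\int_\R F(\theta_{-s}y)\,ds=\mathbf 1_{\Dc}(y)$ for $Q$-a.e.\ $y$. Put $\eta_0=FQ$, a $\sigma$-finite measure. Apply (Q2) to $(F\circ\theta_{-s})\,G$ and integrate in $s$:
\begin{equation}\label{eq:dec0}
\int\!\!\int_\R G(\theta_sy)\,W_s(y)\,ds\,d\eta_0=\int_\R\int F(\theta_{-s}y)\,G(y)\,dQ\,ds=\int_{\Dc}G\,dQ .
\end{equation}

We use this with $G_*(y)=\sup_{0\le r\le1}W_r\beta(y_r)$. Since $G_*\le C\beta(y_0)\exp(\sup_{0\le r\le1}|y^1_r-y^1_0|)$, property (Q3) and Lemma \ref{lem:mp}(ii) give $\int G_*\,dQ<\infty$. The cocycle identity gives
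\[
G_*(\theta_sy)\,W_s(y)=\sup_{s\le r\le s+1}W_r\beta(y_r),
\]
and therefore
\[
W_r\beta(y_r)\le\int_{r-1}^rG_*(\theta_sy)\,W_s(y)\,ds\quad\text{for all }r\in\R.
\]
By \eqref{eq:dec0}, the function $N=\sup_rW_r\beta(y_r)$ is $\eta_0$-integrable, and $W_r\beta(y_r)\to0$ as $|r|\to\infty$ for $\eta_0$-a.e.\ $y$. Redefine $N=1$ where it is infinite, and take $\eta=N\eta_0$.
\end{proof}

\section{The main decomposition theorem}\label{sec:main}

We first prove the easy implication of Theorem \ref{thm:main}. We then reduce \eqref{eq:weak} to the setting of Section \ref{sec:stat}, prove the direct implication, and deduce Theorem \ref{thm:finite}.

\subsection{Proof of the converse implication of Theorem \ref{thm:main}}
Let $\sigma$ be concentrated on characteristics and satisfy \eqref{eq:rep}. For $\f\in C_c^\infty(U)$, the function $\psi=\partial_t\f+v\cdot\nabla\f+g\f$ belongs to $L^1(\rho)$. Hence $h(t)\psi(t,\gamma(t))$ is integrable on $I$ for $\sigma$-a.e.\ curve. By \eqref{eq:ode} it is the derivative of $h(t)\f(t,\gamma(t))$, so its integral vanishes by \eqref{eq:ends}. Applying \eqref{eq:rep} to $\psi^\pm$ gives $\int\psi\,d\rho=0$. \qed

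\subsection{The artificial time}\label{sec:clock}
Consider any solution of \eqref{eq:weak}. Let $V$ be the function given by Lemma \ref{lem:V} for $\Lambda=(1+|a|)\rho+|m|+|\mu|$, and set
\[
J=1+|DV|^2+|D^2V|,\qquad\nu=J\Lambda .
\]
Then $V\ge0$ has compact sublevel sets and $\int e^{-V}d\nu<\infty$. Write $(\rho,m,\mu)=(\tau,w,c)\nu$, with Borel densities such that, everywhere in $U$,
\begin{equation}\label{eq:bdd}
\tau\ge0,\qquad\tau(1+|a|)+|w|+|c|\le1/J .
\end{equation}
When $m=v\rho$ and $\mu=g\rho$, we make the choice
\begin{equation}\label{eq:choice}
\tau=\frac1{J\,(1+|a|+|v|+|g|)}>0,\qquad w=\tau v,\qquad c=\tau g .
\end{equation}
With $\Lc_U=\tau\partial_t+w\cdot\nabla+\tau a:\nabla^2$, equation \eqref{eq:weak} says that $\int(\Lc_U+c)\f\,d\nu=0$.

Define $\iota\colon U\to E$ by
\[
\iota(t,x)=(V(t,x),t,x,0,0,\dots).
\]
Because the sublevel sets of $V$ are compact, $\iota$ is a homeomorphism onto a closed set, and $\psi\circ\iota\in C_c^\infty(U)$ for every test function $\psi$. Every element of $C_c^\infty(U)$ arises in this way. Identify $U$ with $\iota(U)$, so that $\beta=e^{-V}$, and put
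\[
A^{ij}=\tau\,a\nabla\iota^i\cdot\nabla\iota^j,\qquad b^i=\Lc_U\iota^i .
\]
Extend $A,b,c$ by zero to $E$. They are bounded by \eqref{eq:bdd}. The chain rule gives $(\Lc\psi)\circ\iota=\Lc_U(\psi\circ\iota)$. Also $A^{22}=0$ and $b^2=\tau$. Thus Propositions \ref{prop:Q} and \ref{prop:dec} apply to $\lambda=\iota_\#\nu$ and provide $Q$, $\eta$ and $H$.

By \eqref{eq:law}, $Q$-a.e.\ path lies in $\iota(U)$ at all rational times. As $\iota(U)$ is closed, it lies there at all times, and we write $y_s=(\ts(s),\xs(s))\in U$. By \eqref{eq:det}, $Q$-a.e.\ path satisfies, in integrated form,
\begin{equation}\label{eq:spath}
\ts'=\tau(y),\qquad H'=c(y)H,\qquad\text{and, if $a=0$,}\quad\xs'=w(y).
\end{equation}
Since $\eta\ll Q$, the same holds $\eta$-a.e.

\subsection{Proof of the direct implication of Theorem \ref{thm:main}}\label{sec:direct}
Let $m=v\rho$, $\mu=g\rho$, and use \eqref{eq:choice}. For later use we allow $a\neq0$.

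\step{Step 1 -- Return to physical time.}
Since $0<\tau\le1$, the set $\Dc$ has full $Q$-measure, and for a.e.\ path $\ts$ is strictly increasing and $1$-Lipschitz. On the open interval $I=\ts(\R)$ define
\[
\gamma(\ts(s))=\xs(s),\qquad h(\ts(s))=H_s .
\]
For Borel $f\ge0$, the change of variables formula for monotone Lipschitz maps gives
\begin{equation}\label{eq:cov}
\int_{\ts(s_1)}^{\ts(s_2)}f(t)\,dt=\int_{s_1}^{s_2}f(\ts(s))\,\tau(y_s)\,ds .
\end{equation}
With \eqref{eq:choice}, this shows that $(|a|+|v|+|g|)(t,\gamma(t))$ is locally integrable in $I$. It also turns \eqref{eq:spath} into
\[
\log\frac{h(t_2)}{h(t_1)}=\int_{t_1}^{t_2}g(t,\gamma(t))\,dt\qquad\text{and, if $a=0$,}\qquad\gamma(t_2)-\gamma(t_1)=\int_{t_1}^{t_2}v(t,\gamma(t))\,dt,
\]
for all $t_1,t_2\in I$. By \eqref{eq:decay}, for $\eta$-a.e.\ path,
\begin{equation}\label{eq:hV}
h(t)e^{-V(t,\gamma(t))}\le1\ \text{ in }I,\qquad h(t)e^{-V(t,\gamma(t))}\to0\ \text{ at both ends of }I .
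\end{equation}
Every $\f\in C_c(U)$ is bounded by a multiple of $e^{-V}$, so \eqref{eq:ends} holds. Hence $(\gamma,h)\in\W_U$, and it is a characteristic if $a=0$.

\step{Step 2 -- Construction of $\sigma$.}
For fixed $t$, the event $\{t\in I\}$ and the time $\ts^{-1}(t)$ are Borel in $y$. So $y\mapsto(\gamma,h)$ is measurable. Let $\sigma$ be the image of $\eta$ under this map.

The trajectory $\gamma$ is unchanged when $y$ is shifted. Let $Z\ge0$ be a measurable function of $\gamma$ and let $\f\ge0$ be Borel. Then \eqref{eq:dec} with $G=Z\cdot(\tau\f)(y_0)$, together with \eqref{eq:cov}, gives
\begin{equation}\label{eq:Zrep}
\int Z\,(\tau\f)(y_0)\,dQ=\int Z\int_Ih(t)\,\f(t,\gamma(t))\,dt\,d\sigma .
\end{equation}
For $Z=1$ the left side equals $\int\tau\f\,d\nu=\int\f\,d\rho$. This proves \eqref{eq:rep}.

Finally, for $\f\in C_c(U)$ the functions $t\mapsto h(t)\f(t,\gamma(t))$ are continuous on $\R$, and by \eqref{eq:hV} they are uniformly bounded. As $\sigma$ is finite, dominated convergence gives the last assertion of the theorem. \qed

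\subsection{Proof of Theorem \ref{thm:finite}}
Put $\rho_t=\rho_0$ for $t<0$, $\rho_t=\rho_1$ for $t>1$, and $v=0$, $g=0$ outside $(0,1)\times\Omega$. By narrow continuity, $\rho=dt\otimes\rho_t$ solves \eqref{eq:ce} in $\R\times X$. In each case we first represent this extension by curves whose weight is continuous on $\R$.

\step{Step 1 -- Case {\rm(a)}.}
Apply Theorem \ref{thm:main} with $U=\R\times\R^d$. Two continuous disintegrations of $\rho$ coincide, so \eqref{eq:rept} holds for all $t$. By \eqref{eq:rep} and \eqref{eq:growth}, $\sigma$-a.e.\ curve satisfies
\[
\int_I\Big(\frac{h\,|\dot\gamma|}{\omega(|\gamma|)}+|\dot h|\Big)dt<\infty .
\]
In particular $h$ has a limit at each end of $I$. Suppose this limit is positive at a finite end. Then $|\dot\gamma|/\omega(|\gamma|)$ is integrable near that end, so $\int_0^{|\gamma(t)|}dr/\omega$ stays bounded. By (a), $\gamma$ stays bounded, which contradicts \eqref{eq:ends}. Thus $h$ is continuous on $\R$.

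\step{Step 2 -- Case {\rm(b)}.}
Choose $\ell_1,\ell_2,\ldots\in X^*$ separating points, and set
\[
V(t)=\sqrt{1+t^2},\qquad\tau=\frac1{1+|v|+|g|},\qquad\iota(t,x)=(V(t),t,\ell_1(x),\ell_2(x),\dots).
\]
The map $\iota$ is a continuous injection between Polish spaces, so it is a Borel isomorphism onto a Borel set \cite[\S15.A]{Ke}. On this set take
\[
A=0,\qquad b=\tau\,(V',1,\ell_1(v),\ell_2(v),\dots),\qquad c=\tau g,
\]
and extend by zero. Propositions \ref{prop:Q} and \ref{prop:dec} apply to $\lambda=\iota_\#(\tau^{-1}\rho)$.

By \eqref{eq:law} and Fubini's theorem, $Q$-a.e.\ path lies in the image of $\iota$ for $s=0$ and for a.e.\ $s$. The Bochner integral
\[
(\ts,\xs)(s)=\iota^{-1}(y_0)+\int_0^s(\tau,\tau v)(\iota^{-1}(y_r))\,dr
\]
therefore defines a Lipschitz curve in $\R\times X$. Comparing coordinates by means of \eqref{eq:det} gives $\iota(\ts(s),\xs(s))=y_s$ for all $s$. So \eqref{eq:spath} holds with $w=\tau v$.

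The construction of Section \ref{sec:direct} now yields a finite measure $\sigma$ on solutions of \eqref{eq:ode} satisfying \eqref{eq:rep} and \eqref{eq:hV}. Here $V$ depends only on $t$. By \eqref{eq:hV}, the weights are therefore continuous on $\R$ and locally uniformly bounded. Hence the right side of \eqref{eq:rept} is narrowly continuous, and it equals $\rho_t$ for every $t$.

\step{Step 3 -- Normalization.}
In both cases $\dot h\in L^1(I)$ for a.e.\ curve, so $h$ is absolutely continuous on $[0,1]$. By \eqref{eq:rep}, $\gamma(t)\in\Omega$ for a.e.\ $t\in I$, hence for all $t\in I$. Restrict the curves to $[0,1]$ and discard those with $\|h\|_1:=\int_0^1h\,dt=0$. The image of $\|h\|_1\,\sigma$ under $(\gamma,h)\mapsto(\gamma,h/\|h\|_1)$ has the required properties. Its mass is $\int_0^1\rho_t(\Omega)\,dt<\infty$.

\step{Step 4 -- Sharpness.}
Suppose that $M=\int_\R dx/\omega(|x|)<\infty$. Take
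\[
\rho_t=\frac{dx}{\omega(|x|)},\qquad v=2M\omega(|x|),\qquad g=0 .
\]
The flux $v\rho_t=2M\,dx$ is divergence free, and \eqref{eq:growth} holds. A curve as in the theorem would have $h\equiv1$, so $\dot\gamma=v(\gamma)$ on all of $[0,1]$. Then $\int_{\gamma(0)}^{\gamma(1)}dx/\omega(|x|)=2M$, which is impossible. \qed

\begin{remark}\label{rem:Lp}
For $1\le p<\infty$, formulas \eqref{eq:ode} and \eqref{eq:rept} give
\[
\int\!\!\int_{\{h>0\}}\Big(|\dot\gamma|^p+\Big|\frac{\dot h}h\Big|^p\Big)h\,dt\,d\sigma=\int_0^1\!\!\int_\Omega\big(|v|^p+|g|^p\big)\,d\rho_t\,dt .
\]
If this is finite, a.e.\ curve has $h^{1/p}\in W^{1,p}(0,1)$, and also $h^{1/p}\gamma\in W^{1,p}$ when $\Omega$ is bounded. If $v$ and $g$ are bounded, then $\gamma$ and $\log h$ are Lipschitz on $[0,1]$. In all cases $\int\|h\|_\infty\,d\sigma\le\int_0^1\!\int(1+|g|)\,d\rho_t\,dt$. For $p=2$ we recover the representation of \cite{BCF} and, after rescaling $h$ and $\sigma$ by constants, that of \cite{AS}.
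\end{remark}

\section{Singular data and diffusion}\label{sec:ext}

Both proofs use the objects constructed in Section \ref{sec:clock}.

\subsection{Proof of Theorem \ref{thm:sing}}
Take $a=0$, and identify $\eta$ with its image under $y\mapsto(y,H)$. Then \eqref{eq:sode} is \eqref{eq:spath}, and $\ts$ is nonconstant because $\eta$ is concentrated on $\Dc$. By (Q1), the law of $y_0$ under the restriction of $Q$ to $\Y\setminus\Dc$ has the form $\vartheta\nu$ with $0\le\vartheta\le1$. Formula \eqref{eq:dec} with $G=\f(y_0)$ is the first identity in \eqref{eq:srep}.

Since $\Dc$ is shift invariant, (Q2) and the definition of $\Dc$ give
\[
\int\vartheta\,d\rho=\int_{\Y\setminus\Dc}\tau(y_0)\,dQ=\int_{\Y\setminus\Dc}\int_0^1\tau(y_s)\,W_s\,ds\,dQ=0 .
\]

By the first identity, $y_\#(H\,ds)$ is a Radon measure for $\eta$-a.e.\ curve. For $\f\in C_c^\infty(U)$, the function $H_s\f(y_s)$ has derivative $H_s\,(\Lc_U+c)\f(y_s)$, and it tends to $0$ at $\pm\infty$ by \eqref{eq:decay}. So $(\tau,w,c)\,y_\#(H\,ds)$ solves the equation. Integrating in $\eta$, we see that $(1-\vartheta)(\rho,m,\mu)$ is a solution. By subtraction so is $(0,\vartheta m,\vartheta\mu)$, which means that $\Div(\vartheta m)=\vartheta\mu$.

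If $m\ll\rho$, then $\vartheta m=0$. Hence $\vartheta\mu=0$, and so $\vartheta\nu=0$. \qed

\subsection{Proof of Theorem \ref{thm:diff}}
To obtain \eqref{eq:fp} from \eqref{eq:mart}, take $Z=1$ and choose $r,r'$ so that $\f$ is supported in $\{r<t<r'\}$. Conversely, assume \eqref{eq:fp}. Section \ref{sec:direct} provides a measure $\sigma$ with all the required properties except \eqref{eq:mart}.

Fix $r$ and $Z$ as in the statement. As a function of $y$, $Z$ is shift invariant. On $\{\ts(0)>r\}$ it agrees a.e.\ with an $\F_0$-measurable function, since there the values $\gamma(t)$, $t\le r$, are determined by $(y_s)_{s\le0}$.

Let first $\f\in C_c^\infty(U)$ be supported in $\{t>r+\delta\}$ for some $\delta>0$. Put $\psi=(\Lc_U+c)\f=\tau(L+g)\f$ and
\[
M=W_\delta\f(y_\delta)-\f(y_0)-\int_0^\delta W_s\psi(y_s)\,ds .
\]
By \eqref{eq:law}, $M\in L^1(Q)$. By (Q3) and Lemma \ref{lem:mp}(iii), $\int Z'M\,d\hat Q=0$ for every bounded $\F_0$-measurable $Z'$. Truncating the $\F_0$-measurable factor $1/\beta(y_0)$ shows that the same holds with $Q$ in place of $\hat Q$. Since $\ts$ is $1$-Lipschitz, $M$ vanishes on $\{\ts(0)\le r\}$. It follows that $\int ZM\,dQ=0$.

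On the other hand, (Q2) and the shift invariance of $Z$ give
\[
\int ZW_sf(y_s)\,dQ=\int Zf(y_0)\,dQ\qquad\text{for }f\in\{\f,\psi\}\text{ and all }s.
\]
Hence $\int ZM\,dQ=-\delta\int Z\psi(y_0)\,dQ$. By \eqref{eq:Zrep} we conclude that
\[
\int Z\int_Ih(t)\,(L+g)\f(t,\gamma(t))\,dt\,d\sigma=0 .
\]

Now let $\f\in C_c^\infty(U)$ be arbitrary, and apply this identity to $\zeta(t)\f$ with $\zeta\in C_c^\infty(r,\infty)$. We find that on $(r,\infty)$, in the sense of distributions,
\[
\frac{d}{dt}\int Z\,h(t)\f(t,\gamma(t))\,d\sigma=\int Z\,h(t)\,(L+g)\f(t,\gamma(t))\,d\sigma .
\]
The function being differentiated is continuous on $\R$ by \eqref{eq:hV}, and the right side is integrable by \eqref{eq:rep}. Integration over $(r,r')$ gives \eqref{eq:mart}. \qed

\section{Uniqueness of trajectories and uniqueness of solutions}\label{sec:uniq}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $\sigma$ represent a solution as in Theorem \ref{thm:finite}. For a.e.\ curve the function $f=h\,e^{\e g(t,\gamma)}$ is integrable on the interval $\{h>0\}$. There $u=\log h$ satisfies $\e\dot u+u=\log f\le f$, so
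\[
(e^{t/\e}u)'\le\e^{-1}e^{1/\e}f.
\]
Thus $u$ is bounded below near the left end of that interval. As $h$ is continuous, the left end is $0$ and $h(0)>0$.

Let $P$ be the image of $h(0)\sigma$ under $(\gamma,h)\mapsto(\gamma,h/h(0))$. It represents the same solution, and $\gamma(0)$ has law $\rho_0$ under $P$. Moreover $P$ is concentrated on the Borel set $\Gamma\subset\Sc_\Omega$ of curves such that $h(0)=1$, $\gamma(0)\in B$, and $\{h>0\}$ is an interval on which \eqref{eq:ode} holds in integrated form.

Two curves of $\Gamma$ with the same initial point agree as long as both weights are positive. By continuity their weights vanish at the same time, if at all, so the curves are equal. The Borel map $(\gamma,h)\mapsto\gamma(0)$ is therefore injective on $\Gamma$, hence a Borel isomorphism onto its image \cite[\S15.A]{Ke}. So $\rho_0$ determines $P$, and with it the solution.

For the last claim, choose $k>0$ with $(k+1)q<k$, and take $v=0$, $g=kt^{-k-1}$. Both $\rho_t=0$ and $\rho_t=\exp(-t^{-k})\,\delta_0$ are solutions with zero initial datum, and $\exp(|g|^q)$ is integrable for both.
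\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa} J.~Aaronson. \emph{An introduction to infinite ergodic theory}. American Mathematical Society, 1997.

\bibitem{ARS} S.~Almi, R.~Rossi, and G.~Savar\'e. The superposition principle for the continuity equation with singular flux. arXiv:2506.15333, 2025.

\bibitem{AS} S.~Almi and G.~E. Sodini. A Lagrangian superposition principle for the continuity equation with reaction. arXiv:2609.11300, 2026.

\bibitem{A} L.~Ambrosio. Transport equation and Cauchy problem for BV vector fields. \emph{Invent. Math.}, 158:227--260, 2004.

\bibitem{ACF} L.~Ambrosio, M.~Colombo, and A.~Figalli. On the Lagrangian structure of transport equations: the Vlasov--Poisson system. \emph{Duke Math. J.}, 166:3505--3568, 2017.

\bibitem{AC} L.~Ambrosio and G.~Crippa. Existence, uniqueness, stability and differentiability properties of the flow associated to weakly differentiable vector fields. In \emph{Transport equations and multi-D hyperbolic conservation laws}, pages 3--57. Springer, 2008.

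\bibitem{AT} L.~Ambrosio and D.~Trevisan. Well-posedness of Lagrangian flows and continuity equations in metric measure spaces. \emph{Anal. PDE}, 7:1179--1234, 2014.

\bibitem{BKRRS} V.~I. Bogachev, T.~I. Krasovitskii, M.~R\"ockner, F.~Russo, and S.~V. Shaposhnikov. The superposition principle for solutions to Fokker--Planck--Kolmogorov equations with potential terms. SFB 1283 preprint 25002, Universit\"at Bielefeld.

\bibitem{BRS} V.~I. Bogachev, M.~R\"ockner, and S.~V. Shaposhnikov. On the Ambrosio--Figalli--Trevisan superposition principle for probability solutions to Fokker--Planck--Kolmogorov equations. \emph{J. Dynam. Differential Equations}, 33:715--739, 2021.

\bibitem{BCF} K.~Bredies, M.~Carioni, and S.~Fanzon. A superposition principle for the inhomogeneous continuity equation with Hellinger--Kantorovich-regular coefficients. \emph{Comm. Partial Differential Equations}, 47:2023--2069, 2022. arXiv:2007.06964.

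\bibitem{E} P.~Echeverr\'ia. A criterion for invariant measures of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 61:1--16, 1982.

\bibitem{F} A.~Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.}, 254:109--153, 2008.

\bibitem{Fr} A.~Friedman. \emph{Stochastic differential equations and applications}, Vol.~1. Academic Press, 1975.

\bibitem{Ke} A.~S. Kechris. \emph{Classical descriptive set theory}. Springer, 1995.

\bibitem{KS} T.~I. Krasovitskii and S.~V. Shaposhnikov. The superposition principle for Fokker--Planck--Kolmogorov equations with unbounded coefficients. \emph{Funktsional. Anal. i Prilozhen.}, 56(4):59--79, 2022.

\bibitem{KuS} T.~G. Kurtz and R.~H. Stockbridge. Stationary solutions and forward equations for controlled and singular martingale problems. \emph{Electron. J. Probab.}, 6, 2001.

\bibitem{Ku} S.~E. Kuznetsov. Construction of Markov processes with random times of birth and death. \emph{Theory Probab. Appl.}, 18:571--575, 1974.

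\bibitem{LMS} M.~Liero, A.~Mielke, and G.~Savar\'e. Optimal Entropy-Transport problems and a new Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.}, 211:969--1117, 2018.

\bibitem{M} S.~Maniglia. Probabilistic representation and uniqueness results for measure-valued solutions of transport equations. \emph{J. Math. Pures Appl.}, 87:601--626, 2007.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous martingales and Brownian motion}, 3rd ed. Springer, 1999.

\bibitem{S} S.~K. Smirnov. Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows. \emph{St. Petersburg Math. J.}, 5:841--867, 1994.

\bibitem{T} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.}, 21, 2016.

\end{thebibliography}

\appendix
\section{Auxiliary results}

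\subsection{Diffusions with bounded coefficients}
We use the notation of Section \ref{sec:stat}. Under a solution of the martingale problem from time $s_0$, the process $y^i_s-y^i_{s_0}-\int_{s_0}^sb^i(y_r)\,dr$ is a continuous local martingale with quadratic variation $2\int_{s_0}^sA^{ii}(y_r)\,dr$. The exponential martingale inequality, the Burkholder--Davis--Gundy inequality and the product rule then give the following standard facts \cite[Chapters IV and VII]{RY}.

\begin{lemma}\label{lem:mp}
Let the finite measure $P$, of mass $\|P\|$, solve the martingale problem for $\Lc$ from time $s_0$.
\begin{itemize}
\item[(i)] If $A^{ii}\equiv0$, then $P$-a.e.\ path satisfies $y^i_s=y^i_{s_0}+\int_{s_0}^sb^i(y_r)\,dr$ for all $s\ge s_0$.
\item[(ii)] For $q,T>0$ and $s,s'\in[s_0,s_0+T]$,
\[
\int\exp\Big(q\sup_{s_0\le r\le s_0+T}|y^i_r-y^i_{s_0}|\Big)dP\le C\|P\|,\qquad\int|y^i_{s'}-y^i_s|^4\,dP\le C\|P\|\,|s'-s|^2,
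\]
where $C$ depends only on $q$, $T$ and bounds for $A^{ii}$ and $b^i$.
\item[(iii)] If $s_0=0$, then $W_s\f(y_s)-\int_0^sW_r\,(\Lc+c)\f(y_r)\,dr$, $s\ge0$, is a martingale for every test function $\f$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:fk}
Let $\Lc$ be uniformly elliptic on $\R^n$, and let $A,b,c$ be smooth and bounded together with all their derivatives. For $\f\in C_c^\infty(\R^n)$, the function $u(s,z)=\mathbb E_z[W_s\f(y_s)]$ is a classical solution of $\partial_su=(\Lc+c)u$, $u(0,\cdot)=\f$. Moreover $u$ and its first two derivatives in $z$ decay faster than any exponential as $|z|\to\infty$, uniformly for bounded $s$.
\end{lemma}

The first assertion is the Feynman--Kac formula \cite[Chapters 5 and 6]{Fr}. For the second, differentiate under the expectation. The derivatives of $y_s$ and $W_s$ with respect to the starting point have moments bounded uniformly in $z$. Each term vanishes unless $y_s\in\operatorname{supp}\f$, and by Lemma \ref{lem:mp}(ii) this event has probability at most $C_qe^{-q|z|}$ for every $q$. The Cauchy--Schwarz inequality gives the decay.

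\subsection{An exhaustion function}

\begin{lemma}\label{lem:V}
For every Radon measure $\Lambda\ge0$ on $U$ there is a smooth $V\colon U\to[0,\infty)$ with compact sublevel sets such that
\[
\int_Ue^{-V}\big(1+|DV|^2+|D^2V|\big)\,d\Lambda<\infty .
\]
\end{lemma}

\begin{proof}
Let $(\chi_k)_{k\ge1}\subset C_c^\infty(U)$ be a locally finite partition of unity. Choose $0<\e_k\le2^{-k}$ with
\[
\sum_k\e_k\int_U\big(\chi_k^2+|D\chi_k|^2+|D^2(\chi_k^2)|\big)\,d\Lambda<\infty .
\]
Put $\phi=\sum_k\e_k\chi_k^2\in(0,1]$ and $V=-\log\phi$. Outside the supports of $\chi_1,\dots,\chi_j$ we have $\phi\le2^{-j}$, so the sublevel sets of $V$ are compact. The integrability follows from
\[
e^{-V}|DV|^2=\frac{|D\phi|^2}{\phi}\le4\sum_k\e_k|D\chi_k|^2,\qquad e^{-V}|D^2V|\le|D^2\phi|+\frac{|D\phi|^2}{\phi},
\]
where the first inequality is Cauchy--Schwarz.
\end{proof}

\end{document}
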